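# An exact formula for Ising interfaces crossing an annulus, and the optimal rate of convergence to multiradial SLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the critical Ising model in an annulus of modulus $p$, with $2N$ sign changes on the outer boundary and free inner boundary. Feng, Wu and Yang estimated, up to constants, the probability that all $2N$ interfaces cross. They also proved that the conditioned interfaces converge to $2N$-sided radial $\mathrm{SLE}_3$ as $p\to\infty$. We compute the crossing probability exactly, for every $N$, every modulus and all marked points. We deduce sharp asymptotics with an explicit constant, and show that the total variation distance to multiradial $\mathrm{SLE}_3$ has exact order $e^{-2p}$.

## 1. Results

Fix $N\ge1$ and put $n=2N$. For $p>0$ let $q=e^{-p}$ and $\mathbb A_p=\{q<|z|<1\}$. Mark points $z_j=e^{ix_j}$, where $x_1<\dots<x_n<x_1+2\pi$.

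Consider the critical square-lattice Ising model in approximations of $\mathbb A_p$. The boundary condition changes between $+$ and $-$ at each $z_j$ and is free on the inner circle. We write:

- $\mathbb P_p^x$ for the scaling limit, constructed in [FWY], of the interfaces $\eta_1,\dots,\eta_n$ started at $z_1,\dots,z_n$;
- $\mathrm{Cross}$ for the event that all $n$ interfaces end on the inner circle;
- $\mathbb Q_p^x=\mathbb P_p^x[\,\cdot\mid\mathrm{Cross}]$;
- $\mathbb P_*^x$ for the $n$-sided radial $\mathrm{SLE}_3$ of Healey and Lawler [HL].

Let $\mathcal F_s$ be generated by the curves, or equivalently their driving functions, up to time $s$ in the common parametrization of [FWY]. In this parametrization all curves grow at the same rate, and the conformal radius seen from $0$ is $e^{-8Ns/3}$.

### Previous results

The main theorem of Feng, Wu and Yang [FWY, Theorem 1.1] states that, for fixed $x$ and $s$, as $p\to\infty$,
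$$
\mathbb P_p^x[\mathrm{Cross}]\asymp e^{-\frac{16N^2-1}{24}p},\qquad d_{\rm TV}\big(\mathbb Q_p^x|_{\mathcal F_s},\mathbb P_*^x|_{\mathcal F_s}\big)\to0 .
$$
The exponent is Wu's arm exponent [W]. Their proof of the convergence gives a power of $q$ with an unspecified exponent. To my knowledge, these are the best previous results on this problem.

Exact Ising connection probabilities are known in simply connected domains [I, PW]. In the annulus, exact crossing formulas have been proved for other models: for percolation by Sun, Xu and Zhuang [SXZ], and for level lines of the Gaussian free field by Huang, Liu and Wu [HLW].

### New results

Define the Jacobi theta functions
$$
\Theta_p(u)=2\sum_{k\ge0}(-1)^kq^{(k+1/2)^2}\sin\big((k+\tfrac12)u\big),\qquad
\Phi_p(u)=\sum_{k\in\mathbb Z}(-1)^kq^{k^2}e^{iku}.
$$
Write $\operatorname{Pf}[c_{jk}]$ for the Pfaffian of the antisymmetric matrix with entries $c_{jk}$ for $j<k$. Put
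$$
f_p(u)=\frac{\Theta_p'(0)\,\Phi_p(u)}{\Phi_p(0)\,\Theta_p(u)},\qquad H_p(x)=\operatorname{Pf}[f_p(x_k-x_j)],\qquad Z_*(x)=\prod_{j<k}|z_j-z_k|^{2/3},
$$
$$
I_p(x)=\prod_{j<k}\Theta_p(x_k-x_j)^{2/3}\int_{[0,2\pi]^N}
\frac{\prod_{a<b}|\Theta_p(y_a-y_b)|^{8/3}}{\prod_{j,a}\Phi_p(y_a-x_j)^{4/3}}\;
\Phi_{3p/2}\Big(\sum_jx_j-2\sum_ay_a\Big)\,dy .
$$
Finally, let $\omega=\Gamma(2/3)^2/\Gamma(4/3)$.

**Theorem 1 (exact formula).** For all $N$, $p$ and $x$,
$$
\mathbb P_p^x[\mathrm{Cross}]=\frac{\sqrt3}{2\,N!\,(2\omega)^N}\cdot\frac{\Theta_p'(0)^{2N-1/6}}{\Phi_p(0)^{1/2}}\cdot\frac{I_p(x)}{H_p(x)}. \tag{1}
$$

**Theorem 2 (sharp asymptotics).** As $p\to\infty$, uniformly in $x$,
$$
\mathbb P_p^x[\mathrm{Cross}]=K_N\,\frac{Z_*(x)}{\operatorname{Pf}\big[|z_j-z_k|^{-1}\big]}\;e^{-\frac{16N^2-1}{24}p}\,\big(1+O(e^{-p})\big),
$$
where
$$
K_N=\frac{\sqrt3}{2}\,\frac{\Gamma(1+4N/3)}{N!}\Big(\frac{3\pi}{4\,\Gamma(2/3)^2}\Big)^N .
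$$
For $N=1$ the error factor is $1+(1-|z_1-z_2|^2)e^{-p}+O(e^{-2p})$, so its order cannot be improved in general.

For $0<R<1$, let $\mathcal G_R$ be generated by the $n$ curves, each stopped on first hitting $\{|z|=R\}$.

**Theorem 3 (optimal rate).**

(a) There is $C=C(N)$ such that, for all $x$ and all $R\in[Ce^{-p},1)$, the measures $\mathbb Q_p^x$ and $\mathbb P_*^x$ are equivalent on $\mathcal G_R$, and almost surely
$$
\bigg|\frac{d\mathbb Q_p^x}{d\mathbb P_*^x}\Big|_{\mathcal G_R}-1\bigg|\le C\Big(\frac{e^{-p}}{R}\Big)^2 .
$$

(b) Fix $x$, and let $\mathcal G$ be $\mathcal G_R$ or $\mathcal F_s$, with $R\in(0,1)$ or $s>0$ fixed. Then
$$
\lim_{p\to\infty}e^{2p}\,d_{\rm TV}\big(\mathbb Q_p^x|_{\mathcal G},\mathbb P_*^x|_{\mathcal G}\big)\quad\text{exists and lies in }(0,\infty).
$$

By Koebe's theorem, $\mathcal F_s\subset\mathcal G_R$ for $R=e^{-8Ns/3}/5$. These results therefore strengthen every part of [FWY, Theorem 1.1]. The Green's function theorem [FWY, Theorem 1.2] is neither used nor improved here.

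**Method.** As in [PW, HLW], we identify a ratio of partition functions with a probability by optional stopping. The integral $I_p$ is a screening integral in the sense of Dotsenko and Fateev. Such integrals were used for multiple SLE in [D] and for annulus SLE in [BKT]. The annulus BPZ equations have infinitely many solutions, so the difficulty is to find the right one and control it as the annulus becomes thin. We place $N$ screening charges on the free circle and insert the factor $\Phi_{3p/2}$. A modular transformation then turns $I_p$ into a one-dimensional Coulomb gas with half-integer electric field, whose limits are easy to compute.

## 2. Facts quoted from the literature

We use the radial, annulus [Z] and strip Loewner equations
$$\partial_tg_t(u)=v_t(g_t(u)-x_j(t)),$$
with $v_t(u)$ equal to $\cot(u/2)$, $2\Theta'_{p-t}(u)/\Theta_{p-t}(u)$ and $\coth(u/2)$ respectively. The first two are written in angular coordinates. The curve from the $j$-th point is *$\mathrm{SLE}_3$ with partition function $Z$* if
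$$
dx_j=\sqrt3\,dB_t+3\,\partial_j\log Z\,dt,\qquad dx_k=v_t(x_k-x_j)\,dt\quad(k\ne j). \tag{2}
$$
Here $Z$ is evaluated in the current domain, and it transforms with weight $1/2$ at each $x_k$.

This notion does not depend on the choice of Loewner equation. If $\varphi_t$ conjugates two of the chains, then $(\partial_t\varphi_t)(x_j)=-3\varphi_t''(x_j)$. Hence $d[\varphi_t(x_j)]=\varphi_t'\,dx_j-\frac32\varphi_t''\,dt$, and the last term cancels the drift coming from the factor $\varphi_t'(x_j)^{1/2}$ in $Z$.

For $X_1<\dots<X_m$, put $\mathcal R_\infty(X)=\operatorname{Pf}[\coth((X_k-X_j)/2)]$. When $m$ is odd, we first add a point $X_0=-\infty$, which contributes a row of ones. The empty Pfaffian is $1$.

We use the following four facts. Numbering follows the arXiv version of [FWY].

**(P1)** [FWY, Proposition 3.2, Lemma 3.3.] Almost surely each $\eta_j$ is a simple curve lying in $\mathbb A_p$ except for its endpoints. It ends on the inner circle or at another $z_k$. In the second case it is the reversal of $\eta_k$. Apart from these identifications, the curves are disjoint.

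**(P2)** [FWY, Lemmas 3.5, 3.7], based on [CHI, Corollary 1.5]. Until it ends, $\eta_j$ is $\mathrm{SLE}_3$ with partition function $H_p$.

**(P3)** [FWY, Lemmas 3.4, 3.6, and the proof of Proposition 3.2], based on [I, Theorem 3.1]. Given some of the complete curves, the law of the others is a conformally invariant function of the complementary domain with its boundary conditions. In particular, suppose that $\eta_1,\dots,\eta_k$ end on the inner circle, where $1\le k<n$. Map the complementary component adjacent to $z_{k+1},\dots,z_n$ onto $\{0<\operatorname{Im}u<\pi\}$, sending its free arc onto the upper line. Then $\eta_{k+1}$ is conditionally $\mathrm{SLE}_3$ with partition function $\mathcal R_\infty$.

**(P4)** [HL; HPW, Section 1.2.] Under $\mathbb P_*^x$ the curves are simple and do not collide in finite time. Given initial segments, each curve continues as radial $\mathrm{SLE}_3$ with partition function $Z_*$. With $\Delta=(4N^2-1)/6$,
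$$
\Big[\tfrac32\partial_j^2+\sum_{k\ne j}\Big(\cot\tfrac{x_k-x_j}2\,\partial_k-\tfrac14\csc^2\tfrac{x_k-x_j}2\Big)\Big]Z_*=-\Delta Z_* . \tag{3}
$$

To compare notation, [FWY] uses the angles $x_j/2$. It writes $f_p$, up to a constant and unimodular coordinate factors, as a Jacobi $\mathrm{cs}$ function of imaginary argument. Its half-plane partition function with free arc $(b_1,b_2)$ becomes $\mathcal R_\infty$ under $e^X=(b_2-x)/(b_1-x)$.

Any curve can be sampled first. So (P2), (P3) and the strong Markov property of (2) give the *domain Markov property*: given $\eta_j$ up to a stopping time before its end, the continuations form a conformal image of $\mathbb P_r^{x'}$, where $(r,x')$ is the conformal type of the slit annulus. This can be iterated.

We also use classical theta identities [WW], including the heat equation $\partial_p=\partial_u^2$ satisfied by $\Theta_p$ and $\Phi_p$.

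## 3. Two solutions of the annulus BPZ equations

We often drop the subscript $p$. Put
$$
\ell=\frac{\Theta'}{\Theta},\qquad\lambda=\frac{\Phi'}{\Phi},\qquad
\mu=\frac{\Theta'''(0)}{\Theta'(0)}=\partial_p\log\Theta'(0),\qquad
\nu=\frac{\Phi''(0)}{\Phi(0)}=\partial_p\log\Phi(0),
$$
$$
\mathcal D_j=-\partial_p+\tfrac32\partial_j^2+\sum_{k\ne j}\big(2\ell(x_k-x_j)\partial_k+\ell'(x_k-x_j)\big).
$$

**Lemma 4.** $\mathcal D_jI=(2N-\frac23)\mu I$.

*Proof.* We have $\ell(u)=\zeta(u)+\mu u/3$, where $\zeta$ is the Weierstrass function for the periods $2\pi,2ip$. The Frobenius–Stickelberger identity therefore reads
$$
(\ell(u)+\ell(v)+\ell(w))^2+\ell'(u)+\ell'(v)+\ell'(w)=\mu\qquad(u+v+w=0). \tag{4}
$$
Since $\ell(u\pm ip)=\lambda(u)\mp i/2$, it remains true if $\ell$ is replaced by $\lambda$ at two of the three arguments.

Give each $x_k$ the charge $1$ and each $y_a$ the charge $-2$. Denote the positions by $t_\alpha$ and the charges by $e_\alpha$, with $t_0=x_j$. For a pair $\alpha,\beta$, let $\vartheta=\Theta$ if the charges are equal and $\vartheta=\Phi$ otherwise. Let $\ell_{\alpha\beta}$ and $m_{\alpha\beta}=\ell_{\alpha\beta}'+\ell_{\alpha\beta}^2$ be the values of $\vartheta'/\vartheta$ and $\vartheta''/\vartheta$ at $t_\alpha-t_\beta$. Then $I=\int\Psi\,dy$, where
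$$
\Psi=\Phi_{3p/2}\Big(\sum e_\alpha t_\alpha\Big)\prod_{\alpha<\beta}|\vartheta(t_\alpha-t_\beta)|^{\frac23e_\alpha e_\beta}.
$$

In the rest of the proof, sums exclude the index $0$. Write $\ell_\alpha=\ell_{\alpha0}$, $m_\alpha=m_{\alpha0}$ and $w=\Phi_{3p/2}'/\Phi_{3p/2}$. Then
$$
\begin{aligned}
\partial_{t_0}\log\Psi&=-\tfrac23\sum e_\alpha\ell_\alpha+w,\\
\partial_{t_\alpha}\log\Psi&=\tfrac23e_\alpha\Big(\ell_\alpha+\sum_{\beta\ne\alpha}e_\beta\ell_{\alpha\beta}\Big)+e_\alpha w,\\
\partial_p\log\Psi&=\tfrac23\sum e_\alpha m_\alpha+\tfrac23\sum_{\alpha<\beta}e_\alpha e_\beta m_{\alpha\beta}+\tfrac32(w'+w^2).
\end{aligned}
$$
Substitute these into
$$\Psi^{-1}\Big[\mathcal D_j\Psi+\sum_a\partial_{y_a}\big(2\lambda(y_a-x_j)\Psi\big)\Big].$$
The zeroth-order term of this operator is $\sum\frac13(2e_\alpha^2+e_\alpha)\ell'_\alpha$. All terms containing $w$ cancel, leaving
$$
\tfrac23\sum(e_\alpha^2+e_\alpha)m_\alpha+\tfrac23\sum_{\alpha<\beta}e_\alpha e_\beta\big[2\ell_\alpha\ell_\beta+2\ell_{\alpha\beta}(\ell_\alpha-\ell_\beta)-m_{\alpha\beta}\big].
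$$
By (4), the bracket equals $m_\alpha+m_\beta-\mu$. Since $\sum e_\alpha=-1$, the terms $m_\alpha$ cancel. Since $\sum_{\alpha<\beta}e_\alpha e_\beta=1-3N$, the result is $(2N-\frac23)\mu$.

Finally, $\Psi$ is $C^1$ and periodic in each $y_a$, so the total derivatives integrate to zero. ∎

**Lemma 5.** $\mathcal D_jH=\frac12(\nu-\mu)H$.

*Proof.* Call a meromorphic function *twisted* if it changes sign under $u\mapsto u+2\pi$ and is invariant under $u\mapsto u+2ip$. A twisted function without poles vanishes. The function $f$ is twisted, while $\ell$ changes by $0$ and $-i$ under these two shifts. At the origin,
$$\ell=u^{-1}+\tfrac\mu3u+O(u^3),\qquad f=u^{-1}+cu+O(u^3),\qquad c=\tfrac\nu2-\tfrac\mu6 .$$
Comparing poles gives the first identity below, and the heat equation gives the second:
$$
f''+2\ell'f=(\mu-\nu)f,\qquad \partial_pf=f''+2\ell f'+(\mu-\nu)f .
$$
Consequently
$$
-\partial_pf+\tfrac32f''+2\ell f'+\ell'f=\tfrac12(\nu-\mu)f. \tag{5}
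$$

We also claim that, with $d=v-u$,
$$
-\partial_pf(d)+2(\ell(v)-\ell(u))f'(d)+(\ell'(u)+\ell'(v))f(d)=f'(u)f(v)-f(u)f'(v). \tag{6}
$$
The left side equals
$$-f''(d)-(\mu-\nu)f(d)+2(\ell(v)-\ell(u)-\ell(d))f'(d)+(\ell'(u)+\ell'(v))f(d),$$
which is twisted in $v$. At $v=0$, both sides of (6) have principal part $f(u)/v^2+f'(u)/v$. At $v=u$, the $d^{-3}$ terms cancel, there is no $d^{-2}$ term, and the residue is $-(\mu-\nu)+\frac23\mu-2c=0$. This proves (6).

By antisymmetry we may take $j=1$. In the exterior algebra on generators $\theta_2,\dots,\theta_n$, let
$$
\alpha=\sum_kf(x_k-x_1)\theta_k,\qquad\alpha'=\sum_kf'(x_k-x_1)\theta_k,\qquad\Omega=\sum_{k<l}f(x_l-x_k)\,\theta_k\wedge\theta_l .
$$
Then $H$ is the top coefficient of $\alpha\wedge\Omega^{N-1}/(N-1)!$. Each index occurs once in each monomial, so $\mathcal D_1$ acts by the Leibniz rule. By (5) it sends $\alpha$ to $\frac12(\nu-\mu)\alpha$. By (6) it sends $\Omega$ to $\alpha'\wedge\alpha$, which contributes nothing because $\alpha\wedge\alpha=0$. ∎

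Put $Z_p=\Theta'(0)^{2N-2/3}I_p$, and let $U(p,x)$ be the right side of (1). Lemma 6 below shows that $H>0$. By Lemmas 4 and 5, $\mathcal D_j$ annihilates both $Z_p$ and $(\Phi(0)/\Theta'(0))^{1/2}H_p$. Since $U$ is a constant times their ratio,
$$
\Big[-\partial_p+\tfrac32\partial_1^2+3(\partial_1\log H)\partial_1+\sum_{k\ge2}2\ell(x_k-x_1)\partial_k\Big]U=0. \tag{7}
$$

## 4. Thin annuli

Rescale the annulus to a cylinder of height $\pi$ and circumference $L=2\pi^2/p$, and write $X_j=\pi x_j/p$. Let $\mathbb T_L=\mathbb R/L\mathbb Z$ and $\mathbb T_\infty=\mathbb R$. Define
$$
A_L^\pm(X)=\prod_{k\in\mathbb Z}\big(1\pm e^{-|X+kL|}\big),\qquad A_\infty^\pm(X)=1\pm e^{-|X|},\qquad \Pi=\prod_{k\ge1}(1-e^{-kL}).
$$
Let $\gamma$ be the $L$-periodic function equal to $X(L-X)/(2L)$ on $[0,L]$.

Poisson summation gives
$$
\Phi_p(u)=\sqrt{\pi/p}\,\sum_{k\in\mathbb Z}e^{-(u-\pi-2\pi k)^2/(4p)}, \tag{8}
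$$
and the same formula for $\Theta_p$ with an extra sign $(-1)^k$. Put $D=\sqrt{\pi/p}\,e^{-L/8}\Pi$ and $X=\pi u/p$. Jacobi's triple product then gives
$$
|\Theta_p(u)|=De^{\gamma(X)}A_L^-(X),\qquad\Phi_p(u)=De^{\gamma(X)}A_L^+(X),\qquad\Theta_p'(0)=D\,\frac{\pi\Pi^2}{p}. \tag{9}
$$
In particular,
$$
H_p(x)=\Big(\frac{\pi\Pi^2}{pA_L^+(0)}\Big)^N\mathcal R_L(X),\qquad\mathcal R_L(X):=\operatorname{Pf}\Big[\frac{A_L^+}{A_L^-}(X_k-X_j)\Big]. \tag{10}
$$

### 4.1 A lower bound for the Pfaffian

The following identity is a form of Ising bosonization.

**Lemma 6.** $H_p(x)^2$ is the coefficient of $\varepsilon_1\cdots\varepsilon_n$ in
$$
\frac{\Phi(\varepsilon_1+\dots+\varepsilon_n)}{\Phi(0)}\prod_{j<k}\big(1-\ell'(x_k-x_j)\,\varepsilon_j\varepsilon_k\big). \tag{11}
$$
Moreover, $H_p\ge(\pi/(2p))^N$ and $\mathcal R_L\ge1$.

*Proof.* Frobenius's determinant formula (the genus-one case of Fay's identity [F]) is
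$$
\det[f(x_j-x'_k)]=\Theta'(0)^n\,\frac{\Phi(\sum_j(x_j-x'_j))}{\Phi(0)}\,\frac{\prod_{j<k}\Theta(x_j-x_k)\Theta(x'_k-x'_j)}{\prod_{j,k}\Theta(x_j-x'_k)} .
$$
Set $x'_j=x_j-\varepsilon_j$, multiply by $\prod\varepsilon_j$, and work modulo all $\varepsilon_j^2$. The right side becomes (11). On the left, $\varepsilon_jf(\varepsilon_j)\equiv1$, so a permutation fixing $j$ contributes no term containing $\varepsilon_j$. The coefficient of $\prod\varepsilon_j$ is therefore the determinant with zero diagonal, which is $H^2$.

By (8), $\Phi(\varepsilon)/\Phi(0)=e^{-\varepsilon^2/(4p)}\,\mathbb E[e^{\pi h\varepsilon/p}]$ for a symmetric random variable $h\in\mathbb Z+\frac12$. Modulo squares, (11) thus equals
$$
\mathbb E\big[e^{\pi h\sum\varepsilon_j/p}\big]\prod_{j<k}\Big(1+\big(-\ell'(x_k-x_j)-\tfrac1{2p}\big)\varepsilon_j\varepsilon_k\Big).
$$
The function $\log A_L^-$ is concave on $(0,L)$, so (9) gives $-\ell'\ge1/(2p)$. All coefficients are therefore nonnegative, and
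$$H^2\ge(\pi/p)^n\,\mathbb E[h^n]\ge(\pi/(2p))^n.$$
The configuration space is connected, and $H>0$ when the gaps $x_{2j}-x_{2j-1}$ are small compared with the other gaps. Hence $H\ge(\pi/(2p))^N$. Finally, (10) gives $\mathcal R_L\ge1$, because $\Pi\le1$ and $A_L^+(0)\ge2$. ∎

### 4.2 A one-dimensional Coulomb gas

Let $X$ consist of $m$ distinct points of $\mathbb T_L$, with $m$ even if $L<\infty$. Let $Y$ consist of $k$ further points. A *field* for $(X,Y)$ is a step function $E:\mathbb T_L\to\mathbb Z+\frac12$ whose only jumps are $+1$ at each $X_j$ and $-2$ at each $Y_a$. On the line we also require $|E(\pm\infty)|=\frac12$. Define
$$
\mathcal E(E)=\frac13\int_{\mathbb T_L}\big(E^2-\tfrac14\big)\ge0,\qquad
W_L(X,Y)=\frac{\prod_{i<j}A_L^-(X_j-X_i)^{2/3}\prod_{a<b}A_L^-(Y_a-Y_b)^{8/3}}{\prod_{j,a}A_L^+(Y_a-X_j)^{4/3}},
$$
$$
J_L(X)=\frac12\sum_{k\ge0}\frac1{k!\,\omega^k}\int_{\mathbb T_L^k}W_L(X,Y)\sum_Ee^{-\mathcal E(E)}\,dY .
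$$
Fields exist only for $k=m/2$ on the circle, and only for $|2k-m|\le1$ on the line.

Clearly $J_\infty(\emptyset)=1$. For one point on the line there are two types of field. The field going from $-\frac12$ to $\frac12$ has $k=0$ and weight $1$. The fields going from $\frac12$ to $-\frac12$ have $k=1$ and total weight
$$
\frac1\omega\int_{\mathbb R}(1+e^{-|Y|})^{-4/3}e^{-2|Y|/3}\,dY=\frac1\omega\int_{\mathbb R}\big(2\cosh\tfrac Y2\big)^{-4/3}dY=1. \tag{12}
$$
So each type has total weight one, and $J_\infty(X_1)=1$.

**Lemma 7.** $\displaystyle U(p,x)=\prod_{k\ge1}(1-e^{-2kL})^{2N-1}\cdot\frac{J_L(X)}{\mathcal R_L(X)}$.

*Proof.* Let $T_\alpha=\pi t_\alpha/p$ be the rescaled positions of all $3N$ charges, and let $\sigma=\sum e_\alpha t_\alpha$. Now $\sum e_\alpha=0$ and $\sum_{\alpha<\beta}e_\alpha e_\beta=-3N$.

On $\mathbb T_L$ we have $\gamma''=\delta_0-1/L$. So $E_0(t)=\sum e_\alpha\gamma'(t-T_\alpha)$ is a step function with mean zero and jumps $e_\alpha$. Its values lie in $\sigma/(2\pi)+\mathbb Z$. Integration by parts gives
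$$\int E_0^2=-2\sum_{\alpha<\beta}e_\alpha e_\beta\,\gamma(T_\alpha-T_\beta).$$
The fields are exactly the functions $E=E_0-c$ with $c\in\sigma/(2\pi)-\frac12+\mathbb Z$, and they satisfy $\int E^2=\int E_0^2+Lc^2$. By (8), summing over the same values of $c$,
$$\Phi_{3p/2}(\sigma)=\sqrt{2\pi/(3p)}\,\sum_ce^{-Lc^2/3}.$$
Inserting (9) into $I_p$ now gives
$$
I_p=D^{-2N}(p/\pi)^N\sqrt{2\pi/(3p)}\;e^{-L/12}\cdot2\,N!\,\omega^NJ_L .
$$
Substitute this, (9) and (10) into (1). The powers of $p$ and the factors $e^{\pm L/12}$ cancel, leaving
$$U=\Pi^{2N-1}\big(A_L^+(0)/2\big)^{N-1/2}J_L/\mathcal R_L.$$
It remains to use $A_L^+(0)=2\prod_{k\ge1}(1+e^{-kL})^2$. ∎

**Lemma 8.** Let $L_0>0$ and $L\in[L_0,\infty]$. There is $C=C(m,L_0)$ such that
$$J_L(X)\le C\prod_{i<j}\min\big(1,\operatorname{dist}(X_i,X_j)\big)^{2/3}.$$
The fields with $\mathcal E>M$ contribute at most $Ce^{-M/3}$ to $J_L$.

*Proof.* Since $A_L^-\le\min(1,\operatorname{dist}(\cdot,0))$ and $A_L^+\ge1$, the displayed product bounds $W_L$.

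At each $Y_a$, either $E(Y_a-)\ge\frac32$ or $E(Y_a+)\le-\frac32$. Between consecutive points of $X$ the field is nonincreasing. Hence $|E|\ge\frac32$ on a whole interval joining $Y_a$ to a point of $X$, and
$$
\mathcal E(E)\ge\tfrac23\max_a\operatorname{dist}(Y_a,X). \tag{13}
$$

For fixed $Y$ we also have $\sum_Ee^{-\mathcal E(E)/3}\le C$. Indeed, on the line there are at most two fields. On the circle the fields are the integer shifts of one function of oscillation at most $m$, and $L\ge L_0$.

Now write $e^{-\mathcal E}$ as a product of three factors $e^{-\mathcal E/3}$. The first controls the sum over $E$. By (13), the second controls the integral over $Y$. The third is at most $1$, and at most $e^{-M/3}$ when $\mathcal E>M$. ∎

The function $J_\infty$ is smooth on configurations of distinct points. To see this, integrate by parts on the line:
$$
-3\mathcal E=\sum_{\alpha<\beta}e_\alpha e_\beta|T_\alpha-T_\beta|+\big(E(\infty)+E(-\infty)\big)\sum e_\alpha T_\alpha .
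$$
Thus $W_\infty e^{-\mathcal E}$ is obtained from $W_\infty$ by replacing $A_\infty^-(T)$ with $|2\sinh(T/2)|$ and $A_\infty^+(T)$ with $2\cosh(T/2)$, and multiplying by the exponential of a linear function. Locally uniformly in $X$, each $X$-derivative of this integrand is bounded by a constant times the integrand.

**Lemma 9 (removing a distant point).** Consider configurations $X_1<\dots<X_m<X_1+L$, with $L\to\infty$ or $L=\infty$. Suppose that the distance in $\mathbb T_L$ from the first point to the others tends to infinity. Suppose also that the others converge, up to translation, to a configuration $X'$ of distinct real points. Then
$$J_L(X)\to J_\infty(X'),\qquad\mathcal R_L(X)\to\mathcal R_\infty(X').$$
The same holds with the last point in place of the first.

*Proof.* Both functions are invariant under reflection, so it suffices to treat $X_1$.

First restrict to fields with $\mathcal E\le M$. By (13), each $Y_a$ is within $3M/2$ of $X$. Apart from bounded end pieces, $E$ is therefore constant on each long gap. Eventually this constant is $\pm\frac12$.

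Such fields correspond bijectively to pairs of line fields, $E^1$ for $X_1$ and $E'$ for the other points, with matching end values and total energy at most $M$. The energies add, and the measures $dY/(k!\,\omega^k)$ on unordered sets factorize. The weight $W_L$ factorizes up to a uniform factor $1+o(1)$.

Given $E'$, the condition $E^1(\infty)=E'(-\infty)$ selects exactly one of the two types of $E^1$. On the circle the second matching condition is then automatic, because both clusters are odd and so each has opposite end values. Each type has total weight one by (12). Letting $M\to\infty$, using the tail bound in Lemma 8, proves the claim for $J$.

In $\mathcal R_L$, the entries involving $X_1$ tend to $1$ and the others tend to the entries of $\mathcal R_\infty(X')$. For even $m$ the limit is $\mathcal R_\infty(X')$ by definition. For odd $m$, subtract the row and column of $X_1$ from those of $X_0$, and expand. ∎

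Define $V=J_\infty/\mathcal R_\infty$. Lemmas 6 and 9 give $\mathcal R_\infty\ge1$. Hence the bound of Lemma 8 holds for $V$, and for $U$ when $L\ge L_0$.

**Lemma 10.** For every $m\ge1$,
$$
\Big[\tfrac32\partial_1^2+3(\partial_1\log\mathcal R_\infty)\partial_1+\sum_{k\ge2}\coth\tfrac{X_k-X_1}2\,\partial_k\Big]V=0 .
$$

*Proof.* Rewrite (7) in the variables $(L,X)$. On translation-invariant functions,
$$-(p/\pi)^2\partial_p=2\partial_L+\tfrac2L\sum_k(X_k-X_1)\partial_{X_k}.$$
By (9), the terms linear in $X$ cancel, and (7) becomes
$$
\Big[2\partial_L+\tfrac32\partial_1^2+3(\partial_1\log\mathcal R_L)\partial_1+\sum_{k\ge2}\big(1+2(\log A_L^-)'(X_k-X_1)\big)\partial_k\Big]U=0 .
$$
Replace $(L,X_n)$ by $(L+2s,X_n+s)$ and let $s\to\infty$. The coefficients converge locally uniformly with all derivatives, and $1+2(\log A_\infty^-)'(X)=\coth(X/2)$ for $X>0$. By Lemmas 7–9, $U$ converges boundedly to $V(X_1,\dots,X_{n-1})$, which does not depend on $L$ or $X_n$.

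The equation passes to the limit in distributions, and holds classically because $V$ is smooth. This covers odd $m$. Sending the last point to $+\infty$ once more covers even $m$. ∎

## 5. Proof of Theorem 1

Put $M_0=U(p,x)$. For $1\le k\le n$, if $\eta_1,\dots,\eta_k$ all end on the inner circle, let $M_k$ be $V$ evaluated at the strip coordinates of $z_{k+1},\dots,z_n$ from (P3). Otherwise let $M_k=0$. Then $M_n=\mathbf 1_{\rm Cross}$, so it suffices to prove
$$\mathbb E[M_{k+1}\mid\eta_1,\dots,\eta_k]=M_k .$$

We may assume that the first $k$ curves end on the inner circle. Grow $\eta=\eta_{k+1}$ until its terminal time $t_*$. If $k=0$, evaluate $U$ along the annulus Loewner chain. If $k\ge1$, evaluate $V$ along the strip chain.

By (P2) and (7), or by (P3) and Lemma 10, this process is a local martingale on $[0,t_*)$. It is bounded by Lemma 8, since $L$ only increases. So we need only show that it tends to $M_{k+1}$ as $t\uparrow t_*$. By (P1) there are two cases.

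**Case 1: $\eta$ ends at a marked point $z$.** Then $\eta$ cuts off a pocket that does not contain the hole. Consider the boundary arc of the slit domain between $\eta(t)$ and $z$, on the side of the pocket. Every path from this arc to the free boundary meets $\eta[t,t_*]$, a set that shrinks to $z$. The extremal distance from the arc to the free boundary therefore tends to infinity.

In a cylinder or strip of height $\pi$, an interval of length $d$ on the bottom has extremal distance at most $\pi/d$ from the top. Hence the distance between two marked points tends to zero. By Lemma 8, the process tends to $0=M_{k+1}$.

**Case 2: $\eta$ ends on the inner circle.** If $k=n-1$, then $V\equiv1$ and there is nothing to prove. Assume $k<n-1$.

For $k\ge1$, let $D_t$ be the slit domain. For $k=0$, let $D_t$ be its universal cover, a strip with all lifts of $\eta[0,t]$ removed. Let $D_*$ be the component at time $t_*$ adjacent to the remaining marked points. For $k=0$, this is the cell between two consecutive lifts of $\eta$. Fix $w\in D_*$.

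Divide $\partial D_t$ into arcs at the following prime ends, in order:

1. the left end of the free boundary;
2. the tip of $\eta$;
3. the remaining marked points;
4. the next lift of the tip, if $k=0$;
5. the right end of the free boundary.

Brownian motion from $w$ leaves $D_*$ through $\eta[t,t_*]$ or its lifts with probability tending to zero. Otherwise it leaves $D_t$ and $D_*$ at the same point. So the harmonic measure of the arc from 1 to 2 tends to zero. For $k=0$ the same holds for the arc from 4 to 5. The harmonic measures of all the other arcs, including the free one, converge to their values in $D_*$. These values are positive by (P1).

Differences of strip coordinates are logarithms of cross-ratios with the two ends of the free boundary. Hence the remaining marked points converge, up to translation, to their strip coordinates in $D_*$, and their distance from the tip tends to infinity. For $k=0$ their distance from the next lift of the tip also tends to infinity, and so $L\to\infty$. By Lemmas 7 and 9, the process tends to $M_{k+1}$. ∎

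## 6. Proof of Theorem 2

Write $S=\sum_jz_j$ and recall that $\Delta=(4N^2-1)/6$. We use Dyson's integral (see [FW]):
$$
d_N:=\int_{[0,2\pi]^N}\prod_{a<b}|e^{iy_a}-e^{iy_b}|^{8/3}dy=(2\pi)^N\frac{\Gamma(1+4N/3)}{\Gamma(7/3)^N}.
$$

**Lemma 11.** We have $Z_p=d_N\,q^\Delta Z_*F_p$, where $F_p$ is positive and smooth on the whole torus $(\mathbb R/2\pi\mathbb Z)^n$. In the $C^1$ norm, as $q\to0$,
$$
F_p=1+q^2\big(c_0+c_1|S|^2\big)+O(q^3),\qquad c_1=\frac{2(4N+1)}{3(4N-1)},
$$
where $c_0$ depends only on $N$.

*Proof.* The following expansions hold with all derivatives in $u$:
$$
\frac{\Theta_p(u)}{2q^{1/4}\sin(u/2)}=1-q^2(1+2\cos u)+O(q^4),
$$
$$
\log\Phi_p(u)=-2q\cos u-q^2(1+\cos2u)+O(q^3),\qquad\Phi_{3p/2}(u)=1-2q^{3/2}\cos u+O(q^6).
$$
The powers of $q^{1/4}$ in $Z_p$ combine to $q^\Delta$. After dividing by $d_Nq^\Delta Z_*$, what remains is the average $\langle\cdot\rangle$ of a smooth positive function against Dyson's normalized density.

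Put $w_a=e^{iy_a}$ and $S_y=\sum w_a$. The density is invariant under a common rotation of the $y_a$. The term of order $q$ is $\frac83q\operatorname{Re}(S\overline{S_y})$, and it averages to zero. The function $\cos(\sum x_j-2\sum y_a)$ has rotation frequencies $\pm2N$, whereas the terms of orders $1$ and $q$ have frequencies $0$ and $\pm1$. Its contribution is therefore $O(q^{7/2})$. The coefficient of $q^2$ is a constant plus
$$\big(\tfrac{16}9\langle|S_y|^2\rangle-\tfrac23\big)|S|^2 .$$

To find $\langle|S_y|^2\rangle$, apply $-i\partial_{y_a}$ to $w_a\overline{S_y}$ times the density, integrate, and sum over $a$. Applied to the logarithm of the density, this derivative gives $\frac43\sum_{b\ne a}(w_a+w_b)/(w_a-w_b)$. We obtain
$$\big(1+\tfrac43(N-1)\big)\langle|S_y|^2\rangle=N.$$
Thus $\langle|S_y|^2\rangle=3N/(4N-1)$, which gives the stated $c_1$. ∎

In (11) we have $-\ell'(x_k-x_j)=|z_j-z_k|^{-2}+O(q^2)$, and every derivative of $\Phi$ at $0$ is $O(q)$. Expand (11) as a sum over partial matchings. Since $|z_j-z_k|^{-2}\ge\frac14$, the term of a non-perfect matching is $O(q)$ times the term of any perfect matching that extends it. Hence, uniformly in $x$,
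$$H_p=\operatorname{Pf}\big[|z_j-z_k|^{-1}\big]\,(1+O(q)).$$

Also $(\Theta'(0)/\Phi(0))^{1/2}=q^{1/8}(1+q+O(q^2))$. Theorem 1 and Lemma 11 now give Theorem 2, because
$$\Delta+\frac18=\frac{16N^2-1}{24},\qquad\frac{\sqrt3\,d_N}{2\,N!\,(2\omega)^N}=K_N .$$
For $N=1$, use $H_p=d^{-1}(1+qd^2+O(q^2))$ with $d=|z_1-z_2|$. ∎

## 7. Proof of Theorem 3

Grow $\eta_1$ until it hits $\{|z|=R\}$, then do the same with $\eta_2$, and so on. Let $g_t$ map the slit disc onto $\mathbb D$, with $g_t(0)=0$ and $g_t'(0)=e^t$. By the Schwarz lemma, the exploration ends at a time $\tau\le\log(1/R)$. Let $x(t)$ be the angles of the images of the tips, and let $j$ be the index of the growing curve.

Put $\varepsilon=\varepsilon_t=qe^t\le q/R$, which we assume small. The image of the hole is $K=g_t(q\overline{\mathbb D})$. Let $G$ map $\mathbb D\setminus K$ conformally onto $\mathbb A_r$, preserving the unit circle, and write $G(e^{iu})=e^{i\varphi(u)}$. Both $r$ and $\varphi$ depend on $t$. Define
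$$
\rho_t(x)=F_r(\varphi(x))\,\frac{Z_*(\varphi(x))}{Z_*(x)}\prod_k\varphi'(x_k)^{1/2}.
$$

By Theorem 1 and the domain Markov property, conditioning on $\mathrm{Cross}$ is a Doob transform by $U$. It replaces the partition function $H_r$ by $UH_r$, which equals $Z_r$ up to a factor depending only on $r$. So in the radial chain, the drift of $x_j$ is $3\partial_j\log(Z_*\rho_t)$ under $\mathbb Q_p^x$. By (P4), it is $3\partial_j\log Z_*$ under $\mathbb P_*^x$.

In Steps 1 and 2, implied constants depend only on $N$.

### Step 1: expansion of $\rho_t$

By Koebe's theorem, $g_t(e^{-t}w)$ is defined and bounded by $1$ on $|w|<1/4$. Cauchy's estimates give
$$g_t(e^{-t}w)=w+a_tw^2+O(w^3),\qquad a_t=O(1).$$
Put $c=\overline{a_t}\,\varepsilon^2$ and $\psi(z)=(z-c)/(1-\bar cz)$. For $|w|=\varepsilon$,
$$g_t(e^{-t}w)-c=w\big(1+2i\operatorname{Im}(a_tw)+O(\varepsilon^2)\big).$$
Hence $|\psi|=\varepsilon(1+O(\varepsilon^2))$ on $\partial K$. By monotonicity of the modulus, $e^{-r}=\varepsilon(1+O(\varepsilon^2))$.

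The function $\log(G/\psi)$ is single-valued on $\mathbb D\setminus K$. Its real part vanishes on the unit circle and is $O(\varepsilon^2)$ on $\partial K$, hence everywhere. By reflection, it extends to $\{2\varepsilon<|z|<1/(2\varepsilon)\}$. Its Laurent coefficient of index $k\ne0$ is therefore $O(\varepsilon^2(2\varepsilon)^{|k|})$.

Near the unit circle, $G$ thus agrees with a rotation of $\psi$ up to $O(\varepsilon^3)$, together with any fixed number of derivatives. In particular,
$$
\varphi'-1,\ \varphi'',\ \varphi'''=O(\varepsilon^2). \tag{14}
$$

On the unit circle,
$$|\psi(z)-\psi(z')|=|\psi'(z)\psi'(z')|^{1/2}|z-z'|,\qquad\log|\psi'(z)|=2\varepsilon^2\operatorname{Re}(a_tz)+O(\varepsilon^4).$$
The difference quotients of $G$ and of the rotated $\psi$ differ by $O(\varepsilon^3)$ in $C^1$, including on the diagonal. Together with Lemma 11, this gives, in $C^1$ on the torus,
$$
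\log\rho_t(x)=\varepsilon^2\big(c_0+c_1|S|^2+c_2\operatorname{Re}(a_tS)\big)+O(\varepsilon^3),\qquad c_2=\frac{4N+1}3. \tag{15}
$$

### Step 2: the density

By (15), the two drifts differ by a bounded amount. The equation for $\mathbb P_*^x$ has a unique solution, without collisions. Girsanov's theorem therefore shows that the measures are equivalent on $\mathcal G_R$, with density
$$
\Lambda=\exp\Big(\sqrt3\int_0^\tau\partial_j\log\rho_t\,dB_t-\tfrac32\int_0^\tau(\partial_j\log\rho_t)^2dt\Big). \tag{16}
$$
Here $B$ is the driving Brownian motion under $\mathbb P_*^x$.

We remove the stochastic integral by the usual conformal restriction computation [LSW, Z]. With a suitable choice of rotation, the Loewner equations give $\partial_tr=-\varphi'(x_j)^2$ and
$$
\partial_t\varphi(u)=2\varphi'(x_j)^2\,\ell_r\big(\varphi(u)-\varphi(x_j)\big)-\varphi'(u)\cot\tfrac{u-x_j}2 .
$$
Expanding at $u=x_j$ gives
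$$
\partial_t\varphi=-3\varphi'',\qquad
\frac{\partial_t\varphi'}{\varphi'}=\frac12\Big(\frac{\varphi''}{\varphi'}\Big)^2-\frac43\frac{\varphi'''}{\varphi'}+\frac23\Big(\mu_r\varphi'^2+\frac14\Big).
$$

Temporarily take $dx_j=\sqrt3\,dB$. Multiply both $Z_r(\varphi(x))\prod_k\varphi'(x_k)^{1/2}$ and $Z_*(x)$ by
$$\exp\Big(-\tfrac14\int_0^t\sum_{k\ne j}\csc^2\tfrac{x_k-x_j}2\,dt'\Big).$$
By Itô's formula and $\mathcal D_jZ_r=0$, the first process has relative drift $\frac1{12}\mathcal S\varphi+\frac13(\mu_r\varphi'^2+\frac14)$ at $x_j$, where $\mathcal S$ is the Schwarzian derivative. By (3), the second has relative drift $-\Delta$. Their ratio is $d_Ne^{-\Delta r}\rho_t$.

It follows that $\rho_t(x(t))\exp(-\int_0^tb)$ is a $\mathbb P_*^x$-local martingale, where
$$
b_t=\tfrac1{12}\mathcal S\varphi(x_j)+\tfrac13\big(\mu_r\varphi'(x_j)^2+\tfrac14\big)+\Delta\big(1-\varphi'(x_j)^2\big).
$$
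Its stochastic logarithm is $\sqrt3\int\partial_j\log\rho_t\,dB$. Comparing with (16),
$$
\Lambda=\frac{\rho_\tau(x(\tau))}{\rho_0(x)}\exp\Big(-\int_0^\tau b_t\,dt\Big).
$$

By (14) and $\mu_r=-\frac14+O(e^{-2r})$, we have $b_t=O(\varepsilon_t^2)$. Also $\int_0^\tau\varepsilon_t^2\,dt\le\frac12(q/R)^2$. With (15), this gives $|\log\Lambda|\le C(q/R)^2$ and proves (a).

### Step 3: sharpness

Fix $x$ and $R$. By (15), $\partial_j\log\rho_t=q^2\xi_t+O(q^3)$, where
$$
\xi_t=-e^{2t}\operatorname{Im}\big(e^{ix_j}(2c_1\bar S+c_2a_t)\big)
$$
is evaluated at $x(t)$. This process is bounded and does not depend on $q$. By (16) and part (a),
$$q^{-2}(\Lambda-1)\to\Xi:=\sqrt3\int_0^\tau\xi_t\,dB_t\quad\text{in }L^2(\mathbb P_*^x).$$
So for every $\sigma$-field $\mathcal G\subset\mathcal G_R$, the limit in (b) exists and equals $\frac12\mathbb E_*\big|\mathbb E_*[\Xi\mid\mathcal G]\big|$.

Each $\sigma$-field in (b) contains the exploration of $\eta_1$ up to a positive stopping time $\sigma$. For $\mathcal F_s$ this follows from the inequality $t_j(s)\ge s$ between individual and common times in [FWY, Section 2.4]. If the limit were zero, then $\int_0^\sigma\xi\,dB=0$, and so $\xi\equiv0$ on $[0,\sigma]$ almost surely. We show that this is impossible.

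On $[0,\sigma]$ the processes $x_2,\dots,x_n$ and $a_t$ have finite variation, while $d\langle x_1\rangle=3\,dt$. Suppose a smooth function of $(x,a)$ vanishes along the path. Taking quadratic variation shows that its $x_1$-derivative also vanishes along the path. By induction, so do all its $x_1$-derivatives.

Now $\xi_t=-e^{2t}\operatorname{Im}(e^{ix_1}v_t)$, where $v_t=2c_1\sum_{k\ge2}e^{-ix_k}+c_2a_t$. So $\xi\equiv0$ forces $v\equiv0$. The Loewner equation gives $\dot a_t=2e^{-ix_1}-a_t$. Hence
$$
\dot v_t=-2ic_1\sum_{k\ge2}e^{-ix_k}\cot\tfrac{x_k-x_1}2+c_2\big(2e^{-ix_1}-a_t\big)
$$
vanishes along the path, together with all its $x_1$-derivatives. But this expression is meromorphic in $x_1$ and has a pole at $x_2$, since $c_1\ne0$. This contradiction proves (b). ∎
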